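\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\it Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\XX}{{\bf X}}
\newcommand{\xx}{{\bf x}}
\newcommand{\B}{{\rm B}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\W}{{\rm W}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Ein}{E^{-}}
\newcommand{\Eout}{E^{+}}

\begin{document}

\title{Monotonicity Equivalence and the Helly Property}
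\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fill and Machida asked for which pairs $(\Ac,\Sc)$ of finite posets every
stochastically monotone system of probability measures on $\Sc$, indexed by
$\Ac$, has a monotone coupling. They answered the question except when $\Sc$
belongs to a family of trees called Class~W. We settle that case. Suppose
that $\Sc$ is in Class~W, and let $k$ and $l$ be the largest numbers of lower
covers and of upper covers of an element of $\Sc$. The coupling always exists
if and only if any $k$ pairwise intersecting connected down-sets of $\Ac$
have a common element, and the same is true of any $l$ pairwise intersecting
connected up-sets. The poset $\Ac$ may be infinite. We also extend the
earlier cases to infinite $\Ac$, so that the problem is solved for every
finite state space and every index poset.

\medskip\noindent
{\em Short title.\/} Monotonicity equivalence.

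\medskip\noindent
{\em AMS\/} 2020 {\em subject classifications.\/}
Primary 60E15; secondary 06A06, 05C62, 60J10.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $\Sc$ be a finite partially ordered set (poset) with ground set $S$. For
probability measures $P$ and $P'$ on $S$, write $P\preceq P'$ if
$P(U)\le P'(U)$ for all up-sets $U$ of $\Sc$. Let $\Ac$ be a second poset, of
any cardinality. A system $(P_\alpha:\alpha\in A)$ of probability measures on
$S$ is {\em stochastically monotone\/} if $\alpha\le\beta$ implies
$P_\alpha\preceq P_\beta$. It is {\em realizably monotone\/} if one
probability space carries random variables $\XX_\alpha$, with respective laws
$P_\alpha$, such that
\begin{equation}\label{e:rm}
  \XX_\alpha\le\XX_\beta\quad\text{for all $\alpha\le\beta$.}
\end{equation}
The second property implies the first. If the first also implies the second,
then {\em monotonicity equivalence\/} is said to hold for $(\Ac,\Sc)$.
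Strassen's theorem~\cite{Strassen,KKO} gives equivalence when $\Ac$ is a
two-element chain. For larger index posets it can fail, even on a very simple
state space.

\begin{example}\label{x:intro}
Let the {\em $k$-star\/} be the poset consisting of pairwise incomparable
elements $x_1,\ldots,x_k$ and a greatest element $t$. Let $\Ac$ have elements
$u_1,\ldots,u_4,v_1,\ldots,v_4$, with $u_i<v_j$ exactly when $i\ne j$. On the
$4$-star put
$$
  P_{u_i}:=\tfrac13\sum_{j\ne i}\delta_{x_j},\qquad
  P_{v_j}:=\tfrac13\delta_{x_j}+\tfrac23\delta_t .
$$
This system is stochastically monotone. Under~\eqref{e:rm}, the event
$\{\XX_{v_j}=x_j\}$ forces $\XX_{u_i}=x_j$ for every $i\ne j$. We would then
have four disjoint events, each of probability $1/3$. So equivalence fails on
the $4$-star. On the $3$-star it holds for the same $\Ac$, as
Theorem~\ref{t:W} will show.
\end{example}

Fill and Machida~\cite{FM01} posed the problem of finding all finite pairs
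for which equivalence holds. One motivation came from perfect sampling: the
monotone form of the Propp--Wilson algorithm~\cite{PW} needs a realizably
monotone transition matrix, whereas Fill's algorithm~\cite{Fill} needs only a
stochastically monotone one. They divided the connected posets $\Sc$ into
Classes B, Y, W, and~Z (see Section~\ref{s:classes}), and they determined the
class $\Mc(\Sc)$ of index posets giving equivalence whenever $\Sc$ is in B,
Y, or~Z. The posets of Class~W, which include the stars above, are trees that
branch only at maximal or minimal elements.

For Class~W, Machida~\cite{thesis} found a sufficient condition on $\Ac$,
called {\em synchronizability\/}. It is presented in~\cite{FM02}, together
with a pair for which equivalence holds although $\Ac$ is not synchronizable.
That paper also reports that $\Mc(\Sc)$ varies within Class~W, and it ends
with the open problem of determining $\Mc(\Sc)$ for each $\Sc$ of that class.
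The closest work to ours is Machida's more recent paper~\cite{M24}. It
proves the sufficiency of synchronizability by an explicit construction,
along with one-sided versions, and it gives a qualified converse. In view of
the example in~\cite{FM02}, synchronizability cannot be the exact condition
for every $\Sc$ of Class~W. A related problem in continuous time was studied
in~\cite{DLM} and resolved in~\cite{M24b}.

Our main result, Theorem~\ref{t:W}, solves the problem of~\cite{FM02}. Let
$d^-(\Sc)$ and $d^+(\Sc)$ be the largest numbers of lower covers and of upper
covers of an element of $\Sc$. Let $h^-(\Ac)\in\{2,3,\ldots,\infty\}$ be the
supremum of the integers $k$ such that every family of at most $k$ pairwise
intersecting connected down-sets of $\Ac$ has a common element. Define
$h^+(\Ac)$ in the same way with up-sets. For $\Sc$ in Class~W, equivalence
holds if and only if
\begin{equation}\label{e:crit}
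  h^-(\Ac)\ge d^-(\Sc)\qquad\text{and}\qquad h^+(\Ac)\ge d^+(\Sc).
\end{equation}
Synchronizability is the extreme case $h^-(\Ac)=h^+(\Ac)=\infty$
(Remark~\ref{r:sync}). Our proof does not use the results
of~\cite{thesis,FM02,M24}.

Section~\ref{s:prelim} collects facts about posets and chordal graphs, and
Section~\ref{s:classes} states the complete classification. In
Section~\ref{s:W} we prove the criterion~\eqref{e:crit}. We then deduce when
two state spaces of Class~W have the same class $\Mc(\Sc)$, and we show that
deciding equivalence on Class~W is coNP-complete, although it takes
polynomial time for each fixed $\Sc$. Section~\ref{s:BY} treats infinite
index posets on Classes B and~Y.

\section{Posets, chordal graphs, and Helly indices}\label{s:prelim}

After fixing terminology in Section~\ref{s:posets}, we prove in
Section~\ref{s:chordal} the facts about chordal graphs that we need. These
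give a local description of $h^-$ and $h^+$ in Section~\ref{s:helly}.
Section~\ref{s:reduce} contains routine reductions of the equivalence
problem. Numbered references to~\cite{FM01} follow its arXiv version.

\subsection{Posets}\label{s:posets}

Posets are nonempty and are denoted by calligraphic letters, and their ground
sets by the corresponding italic letters. The state space $\Sc$ is always
finite. We write $\up\alpha:=\{\beta:\beta\ge\alpha\}$ and
$\dn\alpha:=\{\beta:\beta\le\alpha\}$. An {\em induced subposet\/} is a
subset with the inherited order.

\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item {\em Connected set.\/}
A nonempty subset of a poset is {\em connected\/} if any two of its elements
are joined by a finite sequence within the subset whose consecutive terms are
comparable. The sets $\up\alpha$ and $\dn\alpha$ are connected, and so is a
union of connected sets having a common element.

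\item {\em Cover graph.\/}
If $x<y$ and nothing lies strictly between them, then $x$ is a {\em lower
cover\/} of $y$ and $y$ is an {\em upper cover\/} of $x$. Such pairs are the
edges of the {\em cover graph\/} of a finite poset. The poset is
{\em acyclic\/} if this graph is a forest. A finite poset is
{\em enlargeable\/} if it is an induced subposet of a finite acyclic poset.

\item {\em Lower graph.\/}
The {\em lower graph\/} $L(\Ac)$ has vertex set $A$, and two distinct
elements are adjacent in it if they have a common lower bound. In particular,
distinct comparable elements are adjacent.

\item {\em Named posets.\/}
The {\em diamond\/} is $\{0,1\}^2$ with the product order. For $k\ge2$, the
{\em $k$-crown\/} has elements $a_i,b_i$ ($i$ modulo $k$) and relations
$a_i<b_i$, $a_{i+1}<b_i$. The $2$-crown is the {\em bowtie\/}. The
{\em double bowtie\/} has elements $a_i,b_i$ ($i=1,2,3$), with $a_i<b_j$
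exactly when $|i-j|\le1$. The {\em Y-posets\/} are the poset generated by
$x<z$, $y<z$, $z<w$ and its dual. The {\em W-posets\/} are the $3$-star and
its dual. To {\em subdivide\/} a poset is to replace some edges of its cover
graph by longer chains.
\end{enumerate}

\subsection{Chordal graphs}\label{s:chordal}

A graph, finite or not, is {\em chordal\/} if it has no induced cycle of
length at least~$4$. A {\em clique\/} is a nonempty set of pairwise adjacent
vertices. Let $N(v)$ consist of $v$ and its neighbors, and for a nonempty set
$Z$ of vertices put
$$
  N_\cap(Z):=\bigcap_{v\in Z}N(v).
$$
We use three classical facts; see~\cite[Chapter~4]{Golumbic}.
\begin{enumerate}
\renewcommand{\labelenumi}{(C\arabic{enumi})}
\item Every nonempty finite chordal graph has a vertex $v$ for which $N(v)$
is a clique.
\item A finite graph is chordal if and only if its vertices $v$ can be
represented by subtrees $T_v$ of a finite tree so that distinct $v,w$ are
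adjacent exactly when $T_v\cap T_w\ne\emptyset$.
\item Pairwise intersecting subtrees of a finite tree have a common node.
\end{enumerate}

\begin{lemma}\label{l:chordal}
Let $G$ be a chordal graph.
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\item If $M_1,\ldots,M_r$ are pairwise intersecting connected sets of
vertices, then some clique with at most $r$ elements meets all of them.
\item If $J$ is a finite clique and a connected set $M$ meets $N(v)$ for each
$v\in J$, then $M$ meets $N_\cap(J)$.
\item Let $J_1,\ldots,J_r$ be finite cliques, and join distinct indices $i,j$
when $J_i\cup J_j$ is a clique. The resulting graph on $\{1,\ldots,r\}$ is
chordal.
\item Every nonempty set of the form $N_\cap(Z)$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b), the sets $M_i$ and $M$ can be replaced by finite connected
subsets that still satisfy the hypotheses. So in (a)--(c) we may assume that
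$G$ is finite and is represented as in (C2). For a connected set $M$, the
union $T(M):=\bigcup_{v\in M}T_v$ is a subtree.

(a) By (C3), some node lies in every $T(M_i)$. Choose $v_i\in M_i$ so that
$T_{v_i}$ contains this node. Then $\{v_1,\ldots,v_r\}$ is a clique.

(b) The subtrees $T(M)$ and $T_v$, $v\in J$, intersect pairwise. Choose a
common node and $w\in M$ such that $T_w$ contains it. Then $w\in N_\cap(J)$.

(c) By (C3), each $\bigcap_{v\in J_i}T_v$ is a nonempty subtree, and the
$i$th of these meets the $j$th exactly when $J_i\cup J_j$ is a clique. Now
apply (C2).

(d) If $Z$ is a clique, any $v\in Z$ satisfies
$v\in N_\cap(Z)\subseteq N(v)$, so $N_\cap(Z)$ is connected. Otherwise $Z$
contains distinct nonadjacent vertices $v,w$. Since $G$ has no induced
$4$-cycle, the elements of $N(v)\cap N(w)$ are pairwise adjacent. Hence
$N_\cap(Z)$ is a clique.
\end{proof}

\subsection{Helly indices}\label{s:helly}

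We call the numbers $h^-(\Ac)$ and $h^+(\Ac)$ of Section~\ref{s:intro} the
{\em Helly indices\/} of $\Ac$. Reversing the order interchanges them, so the
next lemma has a dual for $h^+$.

\begin{lemma}\label{l:index}
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\item If $h^-(\Ac)\ge3$, then the intersection graph of the connected
down-sets of $\Ac$ is chordal.
\item For an integer $k\ge3$, we have $h^-(\Ac)\ge k$ if and only if $L(\Ac)$
is chordal and each of its cliques with at most $k$ elements has a lower
bound in $\Ac$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $C_1,\ldots,C_n$, with $n\ge4$, form an induced cycle. Then
$C_1$, $C_2$, and $C_3\cup\cdots\cup C_n$ are pairwise intersecting connected
down-sets. They have no common element, since $C_1$ misses
$C_3,\ldots,C_{n-1}$ and $C_2$ misses $C_n$. Thus $h^-(\Ac)=2$.

(b) The graph $L(\Ac)$ is the intersection graph of the sets $\dn\alpha$.
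Necessity therefore follows from (a) and the definition of $h^-$. For
sufficiency, take at most $k$ pairwise intersecting connected down-sets. They
are also connected in $L(\Ac)$, so by Lemma~\ref{l:chordal}(a) some clique
with at most $k$ elements meets them all. A lower bound of that clique
belongs to each of the down-sets.
\end{proof}

\subsection{Reductions of the equivalence problem}\label{s:reduce}

The reduction to finite index sets is due to Ross~\cite{Ross}, as reported
in~\cite{FM01}. For finite $S$ the proof is short.

\begin{lemma}\label{l:compact}
A system $(P_\alpha:\alpha\in A)$ is realizably monotone if and only if its
restriction to every finite induced subposet of $\Ac$ is realizably monotone.
\end{lemma}

\begin{proof}
Only sufficiency needs proof. The Radon probability measures on the compact
space $S^A$ form a weak$^*$ compact set. For finite $F\subseteq A$, let
$\Lambda_F$ consist of those under which the coordinates in $F$ have the
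prescribed laws and are almost surely monotone. Each $\Lambda_F$ is closed
and nonempty, and $\Lambda_{F\cup F'}\subseteq\Lambda_F\cap\Lambda_{F'}$. So
some $Q$ lies in every $\Lambda_F$. The nonmonotone elements of $S^A$ form a
union of open $Q$-null sets, which is null by inner regularity. The
coordinate maps on its complement realize the system.
\end{proof}

The next lemma is stated for finite $\Ac$ in~\cite[Section~2.4]{FM01}.

\begin{lemma}\label{l:reduce}
Equivalence for $(\Ac,\Sc)$ is preserved when $\Sc$ is replaced by an induced
subposet, and when both orders are reversed. It holds for $(\Ac,\Sc)$ if and
only if it holds for $(\Ac,\Sc')$ for every connected component $\Sc'$
of~$\Sc$.
\end{lemma}

\begin{proof}
A stochastically monotone system on an induced subposet is also one on $\Sc$,
and a realization of a finite subsystem almost surely stays in the subposet.
With Lemma~\ref{l:compact} this proves the first assertion. Reversing both
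orders changes neither notion of monotonicity.

Suppose that equivalence holds for every component of $\Sc$. The components
of $\Ac$ can be treated independently, so consider just one of them. A
component $S'$ is both an up-set and a down-set, and hence $P_\alpha(S')$
does not depend on $\alpha$. Choose $S'$ with this probability and then
realize the stochastically monotone system $(P_\alpha(\,\cdot\mid S'))$.
\end{proof}

\section{The classification}\label{s:classes}

By Lemma~\ref{l:reduce} we may assume from now on that $\Sc$ is connected.
Following~\cite{FM01}, assign $\Sc$ to the first of these classes whose
description it satisfies:
\begin{itemize}
\item {\em Class\/} B: $\Sc$ is not acyclic or has an induced bowtie;
\item {\em Class\/} Y: $\Sc$ has an induced Y-poset;
\item {\em Class\/} W: $\Sc$ has an induced W-poset;
\item {\em Class\/} Z: all remaining posets, namely those whose cover graph
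is a path.
\end{itemize}
The following results are Theorems 4.2, 5.1, and~6.1 of~\cite{FM01}, combined
with Proposition~2.14 there to allow disconnected $\Ac$.

\begin{theorem}[Fill and Machida]\label{t:FM}
Let $\Ac$ be finite. For $\Sc\in\B$, equivalence holds if and only if $\Ac$
is acyclic. For $\Sc\in\Y$, it holds if and only if $\Ac$ is enlargeable. For
$\Sc\in\Z$, it always holds.
\end{theorem}

Let $\Mc(\Sc)$ now denote the class of all posets $\Ac$, finite or infinite,
for which equivalence holds. The rest of the paper establishes the following
description of it.
\begin{itemize}
\item For $\Sc\in\W\cup\Z$, it consists of the posets
satisfying~\eqref{e:crit} (Theorem~\ref{t:W}).
\item For $\Sc\in\Y$, it consists of the posets all of whose finite induced
subposets are enlargeable (Theorem~\ref{t:Y}).
\item For $\Sc\in\B$, it consists of the posets in which every finite subset
lies in a finite acyclic induced subposet (Theorem~\ref{t:B}).
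\end{itemize}

\section{The monotonicity equivalence problem on Class W}\label{s:W}

This section proves the main theorem.

\begin{theorem}\label{t:W}
Let $\Sc\in\W\cup\Z$ and let $\Ac$ be any poset. Monotonicity equivalence
holds for $(\Ac,\Sc)$ if and only if $h^-(\Ac)\ge d^-(\Sc)$ and
$h^+(\Ac)\ge d^+(\Sc)$.
\end{theorem}

Section~\ref{s:mi} proves necessity. Sufficiency has three ingredients.
Section~\ref{s:measures} shows that stochastic lower bounds can be detected
on subfamilies of size $d^-(\Sc)$, which allows us to adjoin lower bounds
that are missing from $\Ac$. Section~\ref{s:glue} uses these lower bounds to
reduce the state space to its pieces $\up b$, with $b$ minimal.
Section~\ref{s:proof} shows that the adjoined elements do not obstruct the
dual reduction, which takes these pieces down to chains. The plan of
enlarging the index poset and assigning measures to the new elements comes
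from the treatment of Class~Y in~\cite{FM01}.

\subsection{Monotonicity inequivalence}\label{s:mi}

Example~\ref{x:intro} is a special case of the following construction, which
works on any state space.

\begin{proposition}\label{p:nec}
If $h^-(\Ac)<d^-(\Sc)$ or $h^+(\Ac)<d^+(\Sc)$, then equivalence fails for
$(\Ac,\Sc)$.
\end{proposition}

\begin{proof}
By duality we may assume the first inequality. Then, for some $r$ with
$3\le r\le d^-(\Sc)$, there are pairwise intersecting connected down-sets
$C_1,\ldots,C_r$ with no common element. Choose $t\in S$ with distinct lower
covers $x_1,\ldots,x_r$. Let $P_\alpha$ give mass $1/(r-1)$ to $x_i$ for each
$i$ with $\alpha\in C_i$, and give its remaining mass to $t$. This is
possible because $\alpha$ lies in at most $r-1$ of the sets. If
$\alpha\le\beta$, then $P_\beta$ arises from $P_\alpha$ by moving mass from
some of the $x_i$ to $t$. So the system is stochastically monotone.

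Suppose that $(\XX_\alpha)$ realizes it, and let $\alpha\le\beta$ belong to
$C_i$. Almost surely, $\XX_\beta=x_i$ implies $\XX_\alpha=x_i$, since no
other point in the support of $P_\alpha$ is below $x_i$. The two events have
equal probability and hence agree almost surely. As $C_i$ is connected, there
is an event $E_i$ of probability $1/(r-1)$ that agrees almost surely with
$\{\XX_\alpha=x_i\}$ for each $\alpha\in C_i$. For $i\ne j$, an element of
$C_i\cap C_j$ shows that $\Prob(E_i\cap E_j)=0$. Therefore $r/(r-1)\le1$, a
contradiction.
\end{proof}

\subsection{Probability measures on a poset of Class W}\label{s:measures}

Through Section~\ref{s:proof}, let $\Sc\in\W\cup\Z$ and $|S|\ge2$. (The case
$|S|=1$ is trivial.) The cover graph is a tree, and the absence of induced
Y-posets gives
\begin{equation}\label{e:shape}
\begin{gathered}
  \text{every nonmaximal element has at most one lower cover,}\\
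  \text{every nonminimal element has at most one upper cover.}
\end{gathered}
\end{equation}
Deleting an edge $e$ splits the tree into two parts. The part $U_e$
containing the upper end of $e$ is an up-set, and the other part $D_e$ is a
down-set. Let $\Ein(x)$ and $\Eout(x)$ be the sets of edges joining $x$ to
its lower covers and to its upper covers. Deleting $x$ from the tree shows
that every probability measure $P$ satisfies
\begin{equation}\label{e:mass}
  P(\{x\})=1-\sum_{e\in\Ein(x)}P(D_e)-\sum_{e\in\Eout(x)}P(U_e).
\end{equation}
The next lemma restates the description by distribution functions
in~\cite[Section~5.1]{FM01}.

\begin{lemma}\label{l:coords}
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}
\item $P\preceq P'$ if and only if $P(U_e)\le P'(U_e)$ for every edge $e$.
\item Given real numbers $g_e$, put
$$
  p(x):=1-\sum_{e\in\Ein(x)}(1-g_e)-\sum_{e\in\Eout(x)}g_e .
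$$
If $p\ge0$, then $p$ is the mass function of a probability measure $P$ with
$P(U_e)=g_e$ for every $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Necessity is clear. Every up-set is a disjoint union of connected
up-sets. The complement of a connected up-set $U$ is the disjoint union of
the sets $D_e$ over the edges $e$ with exactly one end in $U$. This gives
sufficiency.

(b) Sum $p$ over a subtree with $n$ vertices. Each of its $n-1$ edges
contributes $-(1-g_e)-g_e=-1$. The sum is therefore $1$ for the whole tree,
and $1-(1-g_e)=g_e$ for the subtree $U_e$.
\end{proof}

\begin{proposition}\label{p:meet}
Let $k\ge d^-(\Sc)$ and let $P_1,\ldots,P_n$ be probability measures on $S$.
If every nonempty subfamily of at most $k$ of them has a common lower bound
for $\preceq$, then the whole family has one.
\end{proposition}

\begin{proof}
Put $g_e:=\min_iP_i(U_e)$. By Lemma~\ref{l:coords} it suffices to check that
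the corresponding function $p$ is nonnegative.

If $x$ is minimal, then $p(x)\ge P_1(\{x\})\ge0$ by~\eqref{e:mass}. If $x$ is
neither minimal nor maximal, then $\Ein(x)=\{e\}$ and $\Eout(x)=\{e'\}$ for
some edges $e,e'$, by~\eqref{e:shape}. Here $U_{e'}\subseteq U_e$, so
$p(x)=g_e-g_{e'}\ge0$. Finally let $x$ be maximal. For each $e\in\Ein(x)$
choose a measure attaining the minimum $g_e$. At most $k$ measures are
chosen, so they have a common lower bound $P$. Then $1-g_e\le P(D_e)$ for
every $e\in\Ein(x)$, and~\eqref{e:mass} gives $p(x)\ge P(\{x\})\ge0$.
\end{proof}

\subsection{Gluing along a chordal graph}\label{s:glue}

Let $T$ be the set of maximal elements of $\Sc$. For a minimal element $b$,
call the induced subposet $\Sc_b$ on $S_b:=\up b$ the {\em fan\/} at $b$.
By~\eqref{e:shape}, it consists of upward paths from $b$ to elements of $T$,
and these paths meet only at $b$. Thus
\begin{equation}\label{e:fan}
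  \Sc_b\in\W\cup\Z,\qquad d^-(\Sc_b)=1,\qquad d^+(\Sc_b)\le d^+(\Sc).
\end{equation}
Also by~\eqref{e:shape}, each $x\notin T$ lies in exactly one fan, and that
fan contains all neighbors of $x$ in the cover graph. For $t\in T$ and a
minimal element $b<t$, let $e(b,t)$ be the last edge of the path from $b$ to
$t$. The map $b\mapsto e(b,t)$ is a bijection from the minimal elements below
$t$ onto $\Ein(t)$.

Let $\rho_b\colon S\to S_b$ send each vertex of the tree to the nearest
vertex of $S_b$. This map fixes or collapses each edge, so it preserves the
order. Consequently the image measures
$$
  P^b:=P\circ\rho_b^{-1}
$$
satisfy $P^b\preceq (P')^b$ whenever $P\preceq P'$. Moreover,
\begin{equation}\label{e:push}
  P^b(\{x\})=
  \begin{cases}
    P(\{x\})&\text{if $x\in S_b\setminus T$;}\\
    P(U_{e(b,x)})&\text{if $x\in S_b\cap T$.}
  \end{cases}
\end{equation}

\begin{proposition}\label{p:glue}
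Let $\Fc'$ be a finite poset, and let $(P_\alpha:\alpha\in F')$ be a
stochastically monotone system on $S$. Let $\Fc$ be an induced subposet of
$\Fc'$, and let $G$ be a chordal graph on $F$ in which distinct comparable
elements are adjacent. Suppose that
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item every clique of $G$ has a lower bound in $\Fc'$, and
\item for every minimal element $b$ of $\Sc$, the system
$(P^b_\alpha:\alpha\in F')$ on $S_b$ is realizably monotone.
\end{enumerate}
Then $(P_\alpha:\alpha\in F)$ is realizably monotone.
\end{proposition}

\begin{proof}
For each minimal $b$, fix a realization $\XX^b=(\XX^b_\alpha:\alpha\in F')$
as in (ii). For $z\in F'$, define a measure $Q_z$ on the maps
$\xx\colon\up z\to S$ by
\begin{equation}\label{e:Qz}
  Q_z(\{\xx\}):=
  \sum_b\Prob\bigl(\XX^b|_{\up z}=\xx,\ \XX^b_z\notin T\bigr)
  +\sum_{t\in T}P_z(\{t\})\,{\bf 1}\{\xx\equiv t\}.
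\end{equation}
It is concentrated on monotone maps.

We first show that, for $\alpha\ge z$, the $\alpha$-marginal of $Q_z$ is
$P_\alpha$. In particular, $Q_z$ is a probability measure. Let $x\notin T$,
and let $\Sc_b$ be the unique fan containing $x$. The event
$\{\XX^b_\alpha=x\}$ implies $\XX^b_z\notin T$, so~\eqref{e:push} gives
$$
  Q_z(x_\alpha=x)=\Prob(\XX^b_\alpha=x)=P_\alpha(\{x\}).
$$
Next let $t\in T$, and let $b<t$ be minimal. The event
$\{\XX^b_\alpha=t,\ \XX^b_z\in T\}$ equals $\{\XX^b_z=t\}$. Hence
$$
  \Prob(\XX^b_\alpha=t,\ \XX^b_z\notin T)
  =P_\alpha(U_{e(b,t)})-P_z(U_{e(b,t)})
  =P_z(D_{e(b,t)})-P_\alpha(D_{e(b,t)}).
$$
Summing over $b$ and using~\eqref{e:mass} twice, we obtain
$$
  Q_z(x_\alpha=t)
  =P_z(\{t\})+\sum_{e\in\Ein(t)}\bigl(P_z(D_e)-P_\alpha(D_e)\bigr)
  =P_\alpha(\{t\}).
$$

Now let $K\subseteq F'$ be nonempty, with a lower bound $z$. We claim that
the marginal $Q_K$ of $Q_z$ on $S^K$ does not depend on the choice of $z$. If
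$\XX^b_z\in T$, then $\XX^b$ is constant on $\up z$. Thus, for a nonconstant
map $\xx\colon K\to S$, formula~\eqref{e:Qz} gives
$$
  Q_K(\{\xx\})=\sum_b\Prob\bigl(\XX^b|_K=\xx\bigr),
$$
which does not involve $z$. For the constant map with value $x$, fix any
$\alpha\in K$. Its mass is $P_\alpha(\{x\})$ minus the total mass of the
nonconstant maps with $x_\alpha=x$, and this does not involve $z$ either. The
claim follows.

By (i), we have a law $Q_K$ for every clique $K$ of $G$. By the claim, $Q_K$
is a marginal of $Q_{K'}$ whenever $K\subseteq K'$ are cliques. Such a family
has a common extension to $S^F$. This is Vorob'ev's gluing
argument~\cite{Vorobev}, which we recall. Choose $v$ as in (C1), and by
induction construct the coordinates in $F\setminus\{v\}$ with the correct law
on every clique avoiding $v$. Then draw the coordinate at $v$ from its
conditional law under $Q_{N(v)}$, given the coordinates in
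$N(v)\setminus\{v\}$. Every clique containing $v$ lies in $N(v)$, so all
cliques now have the correct law.

The extension has marginals $P_\alpha$. It is almost surely monotone, because
each comparable pair is a clique.
\end{proof}

When every fan is a path, hypothesis (ii) is automatic. We may then ask for
lower bounds among the measures instead of among the indices.

\begin{corollary}\label{c:oneside}
Suppose that $d^+(\Sc)\le2$ and $k\ge d^-(\Sc)$. Let
$(P_\alpha:\alpha\in F)$ be a stochastically monotone system indexed by a
finite poset $\Fc$, and let $G$ be a chordal graph on $F$ in which distinct
comparable elements are adjacent. If the measures indexed by any clique with
at most $k$ elements have a common lower bound for $\preceq$, then the system
is realizably monotone.
\end{corollary}

\begin{proof}
For each maximal clique $K$, Proposition~\ref{p:meet} supplies a lower bound
$P_{z_K}$ of the measures indexed by $K$. Form $\Fc'$ by adjoining new
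minimal elements $z_K$, with $z_K$ below exactly the elements of
$\bigcup_{\alpha\in K}\up\alpha$. The enlarged system is stochastically
monotone. Each fan is in Class~Z, so Theorem~\ref{t:FM} gives hypothesis (ii)
of Proposition~\ref{p:glue}. Hypothesis (i) holds by construction.
\end{proof}

The dual of Corollary~\ref{c:oneside} assumes $d^-(\Sc)\le2$ and uses upper
bounds. By~\eqref{e:fan}, it applies to every fan.

\subsection{The proof of Theorem~\ref{t:W}}\label{s:proof}

One difficulty remains. To apply Proposition~\ref{p:glue} we adjoin lower
bounds to the index poset, and we must then realize the fan systems on the
enlarged poset. But the hypothesis on $h^+$ concerns only the original poset.
The next lemma overcomes this. It is similar in spirit to the fact that
chordality survives passage to the Helly hull of a graph~\cite{GDL}.

\begin{lemma}\label{l:enlarge}
Suppose that $L(\Ac)$ is chordal and $h^+(\Ac)\ge l\ge3$. Let $\Fc$ be a
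finite induced subposet of $\Ac$, and let $K_1,\ldots,K_p$ be the maximal
cliques of the subgraph of $L(\Ac)$ induced by $F$. Form a poset $\Fc'$ by
adjoining to $\Fc$ new minimal elements $z_1,\ldots,z_p$, with $z_j$ below
exactly the elements of $K_j$. Then there are finite cliques
$J_j\supseteq K_j$ of $L(\Ac)$ and a chordal graph $H$ on $F'$ such that
\begin{enumerate}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\item distinct comparable elements of $\Fc'$ are adjacent in $H$, and
\item if $R\subseteq F$ and $R\cup\{z_j:j\in I\}$ is a clique of $H$ with at
most $l$ elements, then
\begin{equation}\label{e:target}
  \bigcap_{\alpha\in R}\up\alpha\ \cap\ \bigcap_{j\in I}J_j\ne\emptyset .
\end{equation}
\end{enumerate}
Here the sets $\up\alpha$ are taken in $\Ac$, and an intersection over an
empty index set is $A$.
\end{lemma}

\begin{proof}
If $\beta\in F$ lies above an element of $K_j$, then $K_j\cup\{\beta\}$ is a
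clique. So each $K_j$ is an up-set of $\Fc$, and $\Fc'$ is indeed a poset.
Throughout this proof, $N$ and $N_\cap$ refer to $L(\Ac)$.

\medskip\noindent
{\em Step 1: the cliques $J_j$.\/}
There are finitely many pairs $(R,I)$ with $R\subseteq F$ and
$I\subseteq\{1,\ldots,p\}$. Choose finite cliques $J_j\supseteq K_j$ so as to
maximize the number of pairs satisfying~\eqref{e:target}. Then a pair $(R,I)$
satisfies~\eqref{e:target} as soon as
\begin{equation}\label{e:weak}
  \bigcap_{\alpha\in R}\up\alpha\ \cap\ \bigcap_{j\in I}N_\cap(J_j)
  \ne\emptyset .
\end{equation}
Otherwise we could add an element of this set to every $J_j$ with $j\in I$.
The enlarged sets would still be cliques, and the number of pairs would
increase. (If $A$ is finite, one can simply take the $J_j$ to be maximal
cliques.)

\medskip\noindent
{\em Step 2: the graph $H$.\/}
For $\mu\in A$, the set $N(\mu)=\bigcup_{\nu\le\mu}\up\nu$ is a connected
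up-set of $\Ac$. Attach to each element of $F'$ a finite family of connected
up-sets of $\Ac$, namely
$$
  \Pi(\alpha):=\{\up\alpha\}\quad\text{for $\alpha\in F$},\qquad
  \Pi(z_j):=\{N(\mu):\mu\in J_j\}.
$$
All members of $\Pi(z_j)$ contain $J_j$. Hence each of these families is a
clique in the intersection graph of the connected up-sets of $\Ac$. That
graph is chordal, by the dual of Lemma~\ref{l:index}(a). Join distinct
$v,w\in F'$ in $H$ when the members of $\Pi(v)\cup\Pi(w)$ intersect pairwise.
By Lemma~\ref{l:chordal}(c), $H$ is chordal. If $v<w$ in $\Fc'$, then
$w\in F$, and $w$ lies in every member of $\Pi(v)\cup\Pi(w)$. This
proves~(i).

\medskip\noindent
{\em Step 3: the cliques of $H$.\/}
Let $R$ and $I$ be as in (ii). The assertion is clear for a one-element
clique, so assume $|R|+|I|\ge2$. We show by induction on $|I'|$ that, for
every $I'\subseteq I$ and every choice of $\mu_j\in J_j$
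($j\in I\setminus I'$),
\begin{equation}\label{e:swap}
  \bigcap_{\alpha\in R}\up\alpha\ \cap\ \bigcap_{j\in I'}N_\cap(J_j)
  \ \cap\ \bigcap_{j\in I\setminus I'}N(\mu_j)\ne\emptyset .
\end{equation}
For $I'=\emptyset$ we are intersecting at most $l$ connected up-sets, which
meet pairwise by the definition of $H$. So~\eqref{e:swap} follows from
$h^+(\Ac)\ge l$.

Assume~\eqref{e:swap} for $I'$, and let $i\in I\setminus I'$. Fix the $\mu_j$
with $j\ne i$, and let $M$ be the intersection in~\eqref{e:swap} with the
term $N(\mu_i)$ omitted. By the induction hypothesis, $M$ meets $N(\mu)$ for
every $\mu\in J_i$. Moreover, $M$ is connected in $L(\Ac)$. Indeed, if
$R\ne\emptyset$, then $M$ has a lower bound and is a clique. If
$R=\emptyset$, then $|I|\ge2$, so $M=N_\cap(Z)$ for a nonempty set $Z$, and
Lemma~\ref{l:chordal}(d) applies. Lemma~\ref{l:chordal}(b) now shows that $M$
meets $N_\cap(J_i)$. This is~\eqref{e:swap} for $I'\cup\{i\}$.

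The case $I'=I$ is~\eqref{e:weak}, which gives~\eqref{e:target} by Step~1.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:W}.}]
Necessity is Proposition~\ref{p:nec}. For sufficiency, put $k:=d^-(\Sc)$ and
$l:=d^+(\Sc)$, and assume $h^-(\Ac)\ge k$ and $h^+(\Ac)\ge l$. Let
$(P_\alpha:\alpha\in A)$ be stochastically monotone. By
Lemma~\ref{l:compact}, it is enough to realize its restriction to a finite
induced subposet $\Fc$.

If $k,l\le2$, then $\Sc\in\Z$ and Theorem~\ref{t:FM} applies. Otherwise we
may assume by duality that $k\ge3$. By Lemma~\ref{l:index}(b), $L(\Ac)$ is
chordal, and
\begin{equation}\label{e:lb}
\begin{gathered}
  \text{the measures indexed by a clique of $L(\Ac)$ with at most $k$
  elements}\\
  \text{have a common lower bound for $\preceq$.}
\end{gathered}
\end{equation}
Let $G$ be the subgraph of $L(\Ac)$ induced by $F$.

\medskip\noindent
{\em Case I: $l\le2$.\/}
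Apply Corollary~\ref{c:oneside} to $G$.

\medskip\noindent
{\em Case II: $l\ge3$.\/}
Take $\Fc'$, $J_1,\ldots,J_p$, and $H$ from Lemma~\ref{l:enlarge}.
By~\eqref{e:lb} and Proposition~\ref{p:meet}, we can choose probability
measures $P_{z_j}$ with
\begin{equation}\label{e:zj}
  P_{z_j}\preceq P_\gamma\quad\text{for all $\gamma\in J_j$.}
\end{equation}
Since $K_j\subseteq J_j$, the system $(P_v:v\in F')$ is stochastically
monotone.

Consider a clique of $H$ with at most $l$ elements, and choose $\gamma$ in
the corresponding intersection~\eqref{e:target}. By stochastic monotonicity
on $\Ac$ and by~\eqref{e:zj}, we have $P_v\preceq P_\gamma$ for every $v$ in
the clique. Therefore $P^b_v\preceq P^b_\gamma$ for every such $v$ and every
minimal $b\in S$. In view of~\eqref{e:fan}, the dual of
Corollary~\ref{c:oneside} applies to the state space $\Sc_b$, the index poset
$\Fc'$, and the graph $H$. It shows that $(P^b_v:v\in F')$ is realizably
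monotone.

This is hypothesis (ii) of Proposition~\ref{p:glue}. Hypothesis (i) holds
because every clique of $G$ lies in some $K_j$ and so has the lower bound
$z_j$. Hence $(P_\alpha:\alpha\in F)$ is realizably monotone.
\end{proof}

\subsection{Consequences}\label{s:conseq}

Every possible value of a Helly index occurs.

\begin{example}\label{x:Ak}
For $k\ge2$, let $\Ac_k$ consist of $u_0,\ldots,u_k,v_0,\ldots,v_k$, with
$u_i<v_j$ exactly when $i\ne j$, together with a greatest element. Then
$h^+(\Ac_k)=\infty$. The $k+1$ sets $\dn v_j$ intersect pairwise and have no
common element, so $h^-(\Ac_k)\le k$. In $L(\Ac_k)$ the nonminimal elements
form a clique and the $u_i$ are pairwise nonadjacent, so this graph is
chordal. A clique containing $u_i$ has the lower bound $u_i$. Any other
clique with at most $k$ elements omits some $v_i$, and again has the lower
bound $u_i$. Thus $h^-(\Ac_k)=k$, by Lemma~\ref{l:index}(b) if $k\ge3$ and
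trivially if $k=2$. The same reasoning gives $h^-(\Ac)=3$ in
Example~\ref{x:intro}.
\end{example}

\begin{corollary}\label{c:compare}
Let $\Sc,\Sc'\in\W\cup\Z$. Then $\Mc(\Sc)\subseteq\Mc(\Sc')$ if and only if
$$
  d^-(\Sc')\le\max\{2,d^-(\Sc)\}\quad\text{and}\quad
  d^+(\Sc')\le\max\{2,d^+(\Sc)\}.
$$
This remains true if only finite connected index posets are allowed.
\end{corollary}

\begin{proof}
The Helly indices are at least $2$, so sufficiency follows from
Theorem~\ref{t:W}. If $k:=\max\{2,d^-(\Sc)\}<d^-(\Sc')$, then $\Ac_k$ lies in
$\Mc(\Sc)$ but not in $\Mc(\Sc')$. The other case is dual.
\end{proof}

\begin{remark}\label{r:sync}
Let $\Ac$ be finite and connected, and let $D(\alpha)$ be the set of minimal
elements in $\dn\alpha$. Synchronizability~\cite{FM02,M24} requires a tree on
the minimal elements in which every $D(\alpha)$ induces a subtree, and dually
for the maximal elements. By the theorem of Duchet, Flament, and Slater
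(see~\cite{BLS}), a finite family of sets can be represented in this way if
and only if its intersection graph is chordal and every pairwise intersecting
subfamily has a common element. For the sets $D(\alpha)$, this is the
condition $h^-(\Ac)=\infty$, by Lemma~\ref{l:index}(b). So Theorem~\ref{t:W}
contains the sufficiency theorem of~\cite{thesis,M24} and its one-sided
versions. It also shows that $\Ac$ is synchronizable exactly when equivalence
holds for all $\Sc\in\W$ at once. For each single $\Sc\in\W$,
Example~\ref{x:Ak} with $k$ large gives a poset in $\Mc(\Sc)$ that is not
synchronizable.
\end{remark}

Lemma~\ref{l:index}(b) turns~\eqref{e:crit} into a finite test. Unless
${\rm P}={\rm NP}$, no test runs in time polynomial in both posets.

\begin{corollary}\label{c:complexity}
For fixed $\Sc\in\W$, equivalence for a finite poset $\Ac$ can be decided in
time polynomial in $|A|$. If $\Sc\in\W$ is part of the input, the problem is
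coNP-complete, even for stars.
\end{corollary}

\begin{proof}
Chordality can be tested in polynomial time~\cite{Golumbic}, and for fixed
$\Sc$ there are only polynomially many cliques to examine in
Lemma~\ref{l:index}(b) and its dual. In general, failure is certified by an
induced cycle or by a small clique without the required bound. So the problem
is in coNP.

For hardness we use the NP-complete hitting set problem~\cite{GJ}: given
subsets $E_1,\ldots,E_m$ of a finite set $V$ and an integer $k$, decide
whether some set of at most $k$ elements meets every $E_i$. We may assume
that $3\le k\le|V|$ and that no set of at most two elements meets every
$E_i$, since all other instances can be solved in polynomial time. Let $\Ac$
have ground set $V\cup\{w_1,\ldots,w_m\}$, with only the relations $w_i<v$
for $v\in V\setminus E_i$. In $L(\Ac)$ the set $V$ is a clique and the $w_i$
are pairwise nonadjacent, so $L(\Ac)$ is chordal. A clique containing $w_i$
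has the lower bound $w_i$. A nonempty subset of $V$ lacks a lower bound
exactly when it meets every $E_i$. By Lemma~\ref{l:index}(b) and
Theorem~\ref{t:W}, equivalence fails for $\Ac$ and the $k$-star exactly when
the desired hitting set exists.
\end{proof}

\section{Infinite index posets on Classes B and Y}\label{s:BY}

We finish the classification with the following two theorems. For finite
$\Ac$ they reduce to Theorem~\ref{t:FM}.

\begin{theorem}\label{t:Y}
Let $\Sc\in\Y$ and let $\Ac$ be any poset. Equivalence holds if and only if
every finite induced subposet of $\Ac$ is enlargeable.
\end{theorem}

\begin{theorem}\label{t:B}
Let $\Sc\in\B$ and let $\Ac$ be any poset. Equivalence holds if and only if
every finite subset of $A$ is contained in a finite acyclic induced subposet
of~$\Ac$.
\end{theorem}

In both theorems, sufficiency follows at once from Theorem~\ref{t:FM} and
Lemma~\ref{l:compact}. Necessity requires an argument, because a
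counterexample on a finite subposet need not extend to all of $\Ac$. We use
the following facts from~\cite{FM01}.
\begin{enumerate}
\renewcommand{\labelenumi}{(F\arabic{enumi})}
\item For $\Sc\in\B\cup\Y$, there is a stochastically monotone system
$(\tilde P_\xi:\xi\in\{0,1\}^2)$, indexed by the diamond, that is not
realizably monotone (Examples 1.1, 4.8, and~5.7, and Lemma~4.12).
\item A finite poset that is not enlargeable has an induced diamond, an
induced subdivided crown containing a three-element chain, an induced
$k$-crown with $k\ge3$, or an induced double bowtie (Proposition~5.11).
\item Let $\Sc\in\B$. Let $\Cc$ be a crown, and let $\hat\Cc$ be $\Cc$ with a
least element $\hat0$ and a greatest element $\hat1$ adjoined. There is a
stochastically monotone system indexed by $\hat\Cc$ whose restriction to
$\Cc$ is not realizably monotone (Examples 4.5 and~4.6, Remark~4.7,
Proposition~4.10, and Lemma~4.12).
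\item If a finite poset is not acyclic, then some cycle of its cover graph is
an induced subposet, and this subposet is a possibly subdivided diamond or
crown (Lemma~2.4 and Section~4.3).
\end{enumerate}

\subsection{The proof of Theorem~\ref{t:Y}}

The constructions here are those of~\cite[Examples 5.8--5.10]{FM01}. We
arrange them so that they do not use the cover graph of $\Ac$.

\begin{proof}[{\bf Proof of necessity in Theorem~\ref{t:Y}.}]
Two up-sets $V,V'$ of $\Ac$ determine the monotone map
$\phi:=({\bf 1}_V,{\bf 1}_{V'})$ into the diamond. With $\tilde P$ as in
(F1), the system $P_\alpha:=\tilde P_{\phi(\alpha)}$ is stochastically
monotone. Suppose that we can find elements $\alpha_0,\alpha_1$ and finite
connected sets $B,B'$ such that
\begin{itemize}
\item $\phi(\alpha_0)=(0,0)$, $\phi(\alpha_1)=(1,1)$, $\phi=(1,0)$ on $B$,
and $\phi=(0,1)$ on $B'$;
\item each of $B$ and $B'$ has an element above $\alpha_0$ and an element
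below $\alpha_1$.
\end{itemize}
Random variables $\XX\le\XX'$ with the same law agree almost surely, as one
sees by taking the mean of a strictly increasing real function on $\Sc$. In a
realization of $(P_\alpha)$, the variables indexed by $B$ would therefore
coincide, as would those indexed by $B'$. Together with $\XX_{\alpha_0}$ and
$\XX_{\alpha_1}$ they would realize $\tilde P$, which is impossible. It
remains to find these objects for each induced subposet listed in (F2).

For a diamond, or a subdivided crown with a three-element chain, choose an
element $\mu$ of that subposet which is neither minimal nor maximal in it.
The elements of the subposet comparable with $\mu$ form a chain. Let
$\alpha_0<\mu<\alpha_1$ be the ends of this chain, and let $B'$ be the rest
of the subposet. Take $B=\{\mu\}$, $V=\up\mu$, and $V'=A\setminus\dn\mu$.

For a $k$-crown with $k\ge3$, take $V=\up a_0$ and
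$V'=A\setminus\dn b_{k-1}$, with
$$
  \alpha_0=a_{k-1},\quad \alpha_1=b_0,\quad B=\{a_0,b_{k-1}\},\quad
  B'=\{a_i,b_i:1\le i\le k-2\}.
$$

For a double bowtie, take $V=A\setminus\dn b_3$ and $V'=A\setminus\dn b_1$,
with $\alpha_0=a_2$, $\alpha_1=b_2$, $B=\{a_1,b_1\}$, and $B'=\{a_3,b_3\}$.
\end{proof}

\subsection{The proof of Theorem~\ref{t:B}}

A {\em midpoint\/} of an induced bowtie $\{a_0,a_1,b_0,b_1\}$ is an element
$c$ with $a_0,a_1\le c\le b_0,b_1$.

\begin{lemma}\label{l:midpoint}
Suppose that equivalence holds for $(\Ac,\Sc)$, where $\Sc\in\B$. Then $\Ac$
has no induced diamond and no induced $k$-crown with $k\ge3$, and each
induced bowtie has a midpoint in $\Ac$.
\end{lemma}

\begin{proof}
If $\beta,\gamma$ are the two middle elements of an induced diamond, then
$({\bf 1}_{\up\beta},{\bf 1}_{\up\gamma})$ is a monotone map from $\Ac$ to
$\{0,1\}^2$ that restricts to an isomorphism on that diamond. Composing it
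with the system in (F1) contradicts equivalence.

In the same way, (F3) shows that no induced crown $\Cc$ admits a monotone map
$\phi\colon\Ac\to\hat\Cc$ that is the identity on $C$. For a $k$-crown with
$k\ge3$, the poset $\hat\Cc$ is a lattice, and we get such a map by letting
$\phi(\alpha)$ be the join in $\hat\Cc$ of $C\cap\dn\alpha$.

For a bowtie without a midpoint, define $\phi$ as follows. If $\up a_0$ and
$\up a_1$ both omit $\alpha$, put $\phi(\alpha):=\hat0$. If only $\up a_i$
contains $\alpha$, put $\phi(\alpha):=a_i$. If both contain $\alpha$, then
$\alpha\le b_j$ for at most one $j$. Put $\phi(\alpha):=b_j$ if there is such
a $j$, and $\phi(\alpha):=\hat1$ otherwise. This map is monotone and fixes
the bowtie, which is again a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of necessity in Theorem~\ref{t:B}.}]
Assume that equivalence holds. By Lemma~\ref{l:midpoint} there is no induced
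diamond, so every interval of $\Ac$ is a chain. Among the finite induced
subposets containing a given finite set, choose one, $\Fc$, whose cover graph
has the smallest cycle rank (edges minus vertices plus components). We show
that $\Fc$ is acyclic.

If it is not, then (F4) and Lemma~\ref{l:midpoint} give a cycle of its cover
graph that is an induced, possibly subdivided, bowtie. Let $a_0,a_1$ be the
minimal and $b_0,b_1$ the maximal elements of this cycle, and let $c\in A$ be
a midpoint for them. Suppose that an element $w$ of the cycle lay strictly
between some $a_i$ and $b_j$. Then $w$ would be comparable with $c$, so that
$w\le b_{1-j}$ or $w\ge a_{1-i}$. Both are impossible in an induced
subdivided bowtie. Hence each $b_j$ is an upper cover of each $a_i$ in $\Fc$,
and $c\notin F$.

Let $C^-$ and $C^+$ be the sets of lower and upper covers of $c$ in the
subposet induced by $F\cup\{c\}$. Then $a_0,a_1\in C^-$ and $b_0,b_1\in C^+$.
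Every pair $(a,b)\in C^-\times C^+$ is an edge of the cover graph of $\Fc$,
since an element strictly between $a$ and $b$ would be comparable with $c$
and would contradict $a\in C^-$ or $b\in C^+$. Adjoining $c$ removes exactly
these edges. It adds one vertex and $|C^-|+|C^+|$ edges, and it leaves the
number of components unchanged. The cycle rank therefore drops by
$(|C^-|-1)(|C^+|-1)\ge1$, contrary to the choice of $\Fc$.
\end{proof}

\end{document}
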